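# SL(2) Characters of Surface Groups and the Skein Relation

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

**1.1.** Let $K$ be a field in which every quadratic polynomial has a root. A function on a group $G$ is a *character* if it has the form $g\mapsto \operatorname{tr}\rho(g)$ for a homomorphism $\rho:G\to SL(2,K)$. Extending work of Helling [Hel], Luo [Lu1] proved the following.

**Theorem.** *A function $\tau:G\to K$ is a character if and only if $\tau(1)=2$ and $\tau(g)\tau(h)=\tau(gh)+\tau(gh^{-1})$ for all $g,h\in G$.*

**1.2.** Our purpose is to give a short proof of the main theorem of [Lu1], which concerns simple loops on surfaces. Let $\Sigma=\Sigma_{g,n}$ be a compact connected oriented surface of genus $g$ with $n$ boundary components, whose *level* $3g+n-3$ is at least 2. Let $S(\Sigma)$ be the set of isotopy classes of unoriented, homotopically non-trivial simple loops. A function $f:S(\Sigma)\to K$ is a *character* if it is induced by a character of $\pi_1(\Sigma)$. It is a *trace function* if it restricts to a character on every essential ($\pi_1$-injective) 1-holed torus and 4-holed sphere.

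Let $\delta_1,\dots,\delta_5$ be the boundary components of $\Sigma_{0,5}$. Write $\gamma_{ij}$ for any simple loop which cobounds a 3-holed sphere with $\delta_i$ and $\delta_j$. When $\operatorname{char}K\ne2$, the sixteen *exceptional functions* on $S(\Sigma_{0,5})$ are given by
$$f(\delta_i)=2\eta_i,\qquad f(\gamma_{ij})=-2\eta_i\eta_j,\qquad\text{where }\eta_i=\pm1,\ \ \eta_1\cdots\eta_5=1 .$$

**Theorem** (Luo). *(a) If $\operatorname{char}K=2$, every trace function is a character.*

*(b) If $\operatorname{char}K\neq2$ and $f$ is a trace function which is not a character, then $\Sigma$ has genus zero, all values of $f$ are $\pm2$, and $f$ restricts to an exceptional function on some essential 5-holed sphere.*

*(c) If $\operatorname{char}K\ne2$ and $n\ge5$, the set of trace functions on $\Sigma_{0,n}$ which are not characters is non-empty and finite.*

Parts (a) and (b) also hold for non-compact surfaces (§6.5).

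**1.3.** Luo's proof, the only one we know, builds a representation by gluing representations of subsurfaces, by induction on the level. It solves systems of linear equations on both level-2 surfaces, and at each stage it must treat reducible and irreducible restrictions separately.

We do not glue representations, and we use neither irreducibility nor induction on the level. A function on simple loops extends to a linear functional on the skein algebra, and it is a character exactly when this functional is multiplicative. We take a pair of loops with the fewest crossings on which multiplicativity fails. Associativity forces the number of crossings to be 2 or 4, and 2 is easily excluded. For 4 crossings, the error satisfies a few linear equations whose coefficients are values of $f$. These equations force $f$ to be exceptional.

**1.4.** The link between traces and skein theory is due to Bullock [Bu] and to Przytycki and Sikora [PS]. The surgery in §3.2 goes back to Lickorish [Li], and it is the one behind Luo's reduction lemma ([Lu1], §3.7; [Lu2]). The description of the 2-holed torus by a Gram matrix, used in §4, is known from the theory of Stokes matrices; see Fan and Whang [FW], who build on work of Chekhov and Mazzocco. In §7 we adapt Wiles' argument for pseudo-representations [Wi]. A related local presentation of skein algebras, with other generators and relations, is due to Chen [Ch].

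No result of [Lu1] or [Lu2] is assumed. Beyond textbook facts on curves and quadratic forms, we quote only the multicurve basis (§2.1) and the standard generators of the mapping class groups of punctured spheres and of the twice-punctured torus.

**1.5.** The functional is introduced in §2, and minimal pairs are described in §3. Two crossings are treated in §4 and four in §5. The proof of theorem 1.2 is completed in §6. Theorem 1.1, which is used in §2, is proved in §7 independently of the other sections.

## §2. Preliminaries on the Skein Algebra

In this section we restate the problem and collect three identities.

**2.1.** Let $R$ be the commutative $K$-algebra with generators $[g]$, $g\in\pi_1(\Sigma)$, and relations
$$[1]=2,\qquad [g][h]=[gh]+[gh^{-1}].$$
The element $[g]$ depends only on the free homotopy class of the unoriented loop $g$. A *diagram* is a finite family of loops in general position, and it stands for the product of its components in $R$. The relations express a diagram as a signed sum of its two smoothings at any crossing. If two simple loops $\alpha,\beta$ cross an even number of times, this gives $[\alpha][\beta]=\sum(-1)^{|m|}m$, where $m$ runs over the complete smoothings and $|m|$ is the number of components.

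A *multicurve* is a diagram with no crossings and no trivial components. The following is the well-definedness of the Kauffman bracket at $A=-1$.

**Theorem** ([PS], theorem 2.8 and fact 4.1). *The isotopy classes of multicurves, including the empty one, form a basis of $R$.*

**2.2.** Let $f$ be a trace function, and give trivial loops the value 2. Let $F:R\to K$ be the linear map sending a multicurve to the product of the values of $f$ on its components. Put
$$D(\xi,\eta)=F(\xi\eta)-F(\xi)F(\eta),$$
and abbreviate $D([g],[h])$ to $D(g,h)$.

A representation defines an algebra homomorphism $R\to K$. Conversely, if $F$ is multiplicative, then theorem 1.1 applies to $g\mapsto F([g])$. Thus *$f$ is a character if and only if $D=0$.*

**Lemma.** *Let $W\subset\Sigma$ be a 1-holed torus or a sphere with at most four holes, not necessarily essential. Then $f$ is a character on $W$, and $D$ vanishes on pairs of diagrams in $W$.*

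*Proof.* Add to $W$ the disc components of its complement. The result is a disc or an essential subsurface, and it can be isotoped into an essential 1-holed torus or 4-holed sphere. $\square$

**2.3.** Call a tuple $(x_1,\dots,x_r)$ in $\pi_1(\Sigma)$ *planar* if it is represented by simple loops which meet only at the base point, where they are arranged counterclockwise like the petals of a flower. A neighborhood of these loops is an $(r+1)$-holed sphere, *the sphere of the tuple*. Planarity is preserved by:

- rotating the tuple, deleting an entry, or inserting the entry 1;
- replacing two adjacent entries by their product, or appending $(x_1\cdots x_r)^{-1}$;
- the *Hurwitz moves* $(a,b)\mapsto(aba^{-1},a)$ and $(a,b)\mapsto(b,b^{-1}ab)$ on adjacent entries.

A planar tuple in a holed sphere is *standard* if its entries are loops around all the holes, one for each, and their product is 1. Any two standard tuples differ by Hurwitz moves and a conjugation, because half twists generate the mapping class group ([FM], chapter 9).

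For $A\subset\{1,\dots,r\}$, the *ordered product* $x_A$ is the product of the $x_i$, $i\in A$, in increasing order. It is a simple loop. All crossing numbers in §5 come from the following rule.

*The loops $x_A$ and $x_B$ can be made disjoint if $A\subset B$, or if $A$ and $B$ lie in disjoint cyclic intervals. They need cross at most twice if $A\setminus B$ and $B\setminus A$ lie in disjoint cyclic intervals.*

For the second statement, put the holes in consecutive sectors around the base point. Draw $x_A$ as a polar graph passing outside the holes in $A$ and inside the others. Two such graphs need cross only between a sector of $A\setminus B$ and a sector of $B\setminus A$. In particular, a product of consecutive entries meets any ordered product at most twice. We also recall that finitely many simple loops can be put in minimal position simultaneously.

**2.4.** Expanding $[xy][yz]=[xy^2z]+[xyz^{-1}y^{-1}]$ gives
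$$[xy][yz]=-[xz]-[xyzy^{-1}]+[x][z]+[y][xyz].\tag{1}$$
If $(a,b,c,d)$ is planar, then $ac$ and $bd$ are two ovals crossing four times, with the holes $a,b,c,d$ in the four lunes. The sixteen smoothings give Vogt's identity [Vo],
$$[ac][bd]=[ab][cd]+[bc][da]-2[abcd]+[a][b][c][d]+\sum_{\rm cyclic}\big([a][bcd]-[a][b][cd]\big).\tag{2}$$
For $d=(abc)^{-1}$ it becomes
$$\begin{aligned}[ac][abcb^{-1}]={}&[ab]^2+[bc]^2-([a][b]+[c][d])[ab]-([b][c]+[d][a])[bc]\\&+[a]^2+[b]^2+[c]^2+[d]^2+[a][b][c][d]-4 .\end{aligned}\tag{3}$$
Every monomial on the right of (2) is a union of disjoint ordered products of $(a,b,c,d)$. The same holds for (3) and $(a,b,c)$.

## §3. Pairs of Simple Loops with Fewest Crossings

From here through §6.3, $f$ is a trace function which is not a character.

**3.1.** Let $N$ be the least number of mutual crossings of two diagrams $\xi,\eta$ with $D(\xi,\eta)\neq0$. By the definition of $F$, we have $N\ge1$. Our main tool is that the expression
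$$T(\xi,\eta,\zeta)=D(\xi\eta,\zeta)+F(\zeta)D(\xi,\eta)$$
is symmetric in its three arguments. Indeed, it equals $F(\xi\eta\zeta)-F(\xi)F(\eta)F(\zeta)$.

**Lemma.** *(a) If $\xi$ meets $\eta\cup\zeta$ in fewer than $N$ points, then $D(\xi\eta,\zeta)=F(\xi)D(\eta,\zeta)$.*

*(b) If $\xi$ is a union of disjoint simple loops, each meeting $\zeta$ in fewer than $N$ points, then $D(\xi,\zeta)=0$.*

*(c) There are simple loops $\alpha,\beta$ with $N$ crossings and $D(\alpha,\beta)\ne0$.*

*Proof.* Part (a) is the equation $T(\xi,\eta,\zeta)=T(\eta,\zeta,\xi)$, since $D(\xi,\eta)=D(\eta\zeta,\xi)=0$. Part (b) follows by removing one component at a time.

For (c), take two diagrams realizing $N$. After smoothing self-crossings, we may assume that each is a union of disjoint simple loops. By (b), one component of each carries all $N$ crossings. By (a), the other components can be removed. $\square$

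**3.2. Proposition.** *Let $\alpha,\beta$ be simple loops with $N$ crossings and $D(\alpha,\beta)\neq0$. Then either $N=2$ and the two crossings have the same sign, or $N=4$ and $(\alpha,\beta)=(uac,ubd)$ for a planar tuple $(u,a,b,c,d)$. In the second case the algebraic intersection number of $\alpha$ and $\beta$ is zero.*

*Proof.* If there is one crossing, or there are two of opposite signs, then $\alpha\cup\beta$ lies in a 1-holed torus or a 4-holed sphere. This contradicts lemma 2.2. So assume $N\geq3$.

*The signs alternate along $\beta$.* Suppose that two consecutive crossings on $\beta$ have the same sign. Shrink the arc of $\beta$ between them to a base point. Then $\alpha=gh$, where the loops $g$ and $h$ cross once. They meet $\beta$ in $k$ and $N-k$ points, and we may assume $1\le k\le N/2$. The loop $gh^{-1}$ meets $\beta$ in $N-2$ points. Since $1+k<N$, lemma 3.1(a) gives
$$D(\alpha,\beta)=D([g][h],\beta)=F([g])\,D(h,\beta)=0,$$
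a contradiction. So the signs alternate along $\beta$, and by symmetry along $\alpha$. In particular $N$ is even.

*$N=4$.* Suppose $N\ge6$. Shrink to a base point an arc of $\beta$ containing three consecutive crossings. These cut $\alpha$ into three loops, and we may write $\alpha=abc$ as follows. Both ends of $a$ lie on one side of $\beta$, and both ends of $b$ on the other. The two ends of $c$ lie on opposite sides and separate the ends of $a$ from those of $b$. In $R$ we have
$$[abc]=-[c][ab^{-1}]-[cba]+[a][bc]+[b][ca].$$
Each of the last three diagrams crosses $\beta$ once near the base point, and so $N-2$ times in all. Hence $D(\alpha,\beta)=-D([c][ab^{-1}],\beta)$.

The loops $c$ and $ab^{-1}$ cross each other twice. Near the base point they cross $\beta$ once and twice respectively, so together they meet $\beta$ in $N$ points. Thus each meets $\beta$ fewer than $N$ times, and one of them at most $N/2$ times. As $2+N/2<N$, lemma 3.1(a) again gives $D(\alpha,\beta)=0$.

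Finally, four crossings with signs alternating along both loops occur in the same cyclic order on both, up to reversal. This determines a neighborhood of $\alpha\cup\beta$: it is that of two ovals in the plane crossing four times. Let $a,b,c,d$ go around the four lunes and $u$ around the common interior. $\square$

## §4. The 2-holed Torus

We exclude the first case of proposition 3.2.

**4.1. Proposition.** *$N\neq2$.*

*Proof.* Let $\alpha,\beta$ be simple loops crossing twice with the same sign. Their union is a graph with two vertices, joined by edges $e_1,\dots,e_4$ which have the same cyclic order at both vertices. A neighborhood $W$ of the graph is a 2-holed torus, with boundary $\delta_1\cup\delta_2$. Put $\beta_{ij}=e_ie_j^{-1}$, so that $\{\alpha,\beta\}=\{\beta_{13},\beta_{24}\}$. Smoothing the two crossings gives
$$[\beta_{13}][\beta_{24}]=[\beta_{12}][\beta_{34}]+[\beta_{14}][\beta_{23}]-[\delta_1]-[\delta_2].\tag{4}$$

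Consider the quadratic form on $K^4$ with value 1 on the basis vectors and polar form $f(\beta_{ij})$ on pairs of them. Over $K$, it is the pull-back under a linear map of one of the forms $0$, $x^2$, $xy$, $xy+z^2$, $xy+zw$. Each of these is a restriction of the determinant on $2\times2$ matrices. So there are $E_1,\dots,E_4\in SL(2,K)$ with $\operatorname{tr}(E_iE_j^{-1})=f(\beta_{ij})$. They define a character $\chi$ on $W$ which equals $f$ on the six loops $\beta_{ij}$. Write $s_f=f(\delta_1)+f(\delta_2)$, and define $s_\chi$ likewise. By (4),
$$D(\alpha,\beta)=s_\chi-s_f .$$

We claim that $f=\chi$ on all non-peripheral simple loops of $W$. The loops $\beta_{ij},\beta_{jk},\beta_{ik}$ lie in a 1-holed torus and cross pairwise once. So the images of $\beta_{jk}$ under the two Dehn twists along $\beta_{ij}$ are $\beta_{ik}$ and a loop of class $[\beta_{ij}][\beta_{jk}]-[\beta_{ik}]$. Also $\beta_{ij}$ is disjoint from $\beta_{kl}$ when $\{ij,kl\}$ is $\{12,34\}$ or $\{23,14\}$. Let $t$ be a twist along $\beta_{12}$, $\beta_{23}$ or $\beta_{34}$. By lemma 2.2, if $f=\chi$ on the six loops $\varphi(\beta_{ij})$ for a homeomorphism $\varphi$, then the same holds for $\varphi t^{\pm1}$. These three twists generate the pure mapping class group of the twice-punctured torus ([FM], §4.4), which is transitive on non-separating loops. So $f=\chi$ on these loops. A separating non-peripheral loop bounds a 1-holed torus, where its value is determined by non-separating loops. This proves the claim.

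Cut $W$ along a non-separating loop $\gamma$. On the resulting 4-holed sphere, $f$ and $\chi$ are characters which agree except possibly on $\delta_1,\delta_2$. By (1) they give the same values to $[\delta_1][\delta_2]$ and to $[\gamma]([\delta_1]+[\delta_2])$. By (3) they then give the same value to $[\delta_1]^2+[\delta_2]^2$. Hence
$$f(\gamma)(s_f-s_\chi)=0,\qquad s_f^2=s_\chi^2 .$$
If some $f(\beta_{ij})\ne0$, the first equation gives $s_f=s_\chi$. Otherwise $s_\chi=0$ by (4), and the second gives $s_f=0$. In both cases $D(\alpha,\beta)=0$. $\square$

## §5. The 5-holed Sphere

We now know that $N=4$. The goal of this section is to find an exceptional 5-holed sphere.

**5.1.** For a planar tuple $(a,b,c,d)$, put
$$V(a,b,c,d)=D(ac,bd).$$
This is the error in Vogt's identity (2) for $f$. It is invariant under rotation and conjugation of the tuple.

Let $(x,y,z)$ be planar, and let $w$ be a simple loop meeting each of $x,y$ at most twice. By (1) and lemma 3.1(a),
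$$D([xy][yz],w)=-D(xz,w)-D(xyzy^{-1},w)+f(x)D(z,w)+f(y)D(xyz,w).\tag{5}$$
Since $xy$ and $yz$ cross at most twice, the left side is $T(xy,yz,w)$. We shall use (5) repeatedly, dropping the terms whose two loops cross at most twice by the rule in §2.3.

**5.2. Lemma.** *The function $V$ is invariant under Hurwitz moves. If $(u,a,b,c,d)$ is planar, then*
$$D(uac,ubd)=V(a,b,c,d)=V(uau^{-1},b,c,d).$$

*Proof.* We compute $T=T(uab,bc,ubd)$ twice.

First take $(x,y,z)=(ua,b,c)$ and $w=ubd$ in (5). The last two terms drop. So does the second, as one sees in the planar tuple $(u,a,bcb^{-1},b,d)$. Thus $T=-D(uac,ubd)$.

Next take $(x,y,z)=(uau^{-1},ub,d)$ and $w=bc$, and count crossings in the planar tuple $(uau^{-1},u,b,c,d)$. Only the second term survives, and $xyzy^{-1}$ is conjugate to $abdb^{-1}$. Therefore
$$D(uac,ubd)=D(abdb^{-1},bc)=V(b,b^{-1}ab,c,d).$$
The right side does not involve $u$. Taking $u=1$ shows that it equals $V(a,b,c,d)$. This gives the first equality and, with rotation, Hurwitz invariance.

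Applied to the planar tuple $(u,b,c,d,uau^{-1})$, the first equality reads $D(ubd,uac)=V(b,c,d,uau^{-1})$. This gives the second. $\square$

**5.3. Lemma.** *Let $(u,v,b,c,d)$ be planar. Put $A=V(u,b,c,d)$, $B=V(v,b,c,d)$ and $C=V(uv,b,c,d)$. Then*
$$f(uv)B+2A=f(v)C,\qquad f(uv)A+2B=f(u)C.\tag{6}$$

*Proof.* Take $(x,y,z)=(u,v,c)$ and $w=bd$ in (5). The loop $uv$ misses $bd$ and meets $vc$ twice, so the left side is $f(uv)B$ by lemma 3.1(a). The right side is $-A-V(v^{-1}uv,b,c,d)+f(v)C$. Its middle term is $-A$, by lemma 5.2 for the tuple $(v,v^{-1}uv,b,c,d)$. This proves the first equation. The second is the first for the tuple $(uvu^{-1},u,b,c,d)$, again using lemma 5.2. $\square$

**5.4.** Let $Z$ be the sphere of a planar 4-tuple, with boundary $\delta_1,\dots,\delta_5$. Take a standard tuple in $Z$ and delete the entry around $\delta_i$. By Hurwitz invariance, the value of $V$ on the result depends only on $i$. Call it $V_i$.

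**Lemma.** *If $\{i,j,k,l,m\}=\{1,\dots,5\}$, then for every loop $\gamma_{ij}$ in $Z$,*
$$f(\gamma_{ij})V_i+2V_j=0,\tag{7}$$
$$f(\gamma_{ij})V_m+f(\delta_k)V_l=0.\tag{8}$$

*Proof.* Choose a standard tuple $(a,b,c,d,e)$ going around $\delta_i,\delta_j,\delta_l,\delta_k,\delta_m$ in this order, with $ab=\gamma_{ij}$. Apply (6) to it. Here $C=V(ab,c,d,e)$ vanishes, because its loops lie in a 4-holed sphere. This gives (7).

For (8), put $b'=aba^{-1}$. We compute $D(b'c,bd)$ twice.

First take $(x,y,z)=(c,a,b)$ and $w=bd$ in (5). Only the second term survives, so
$$-D(b'c,bd)=T(ac,bd,ab)=D([ac][bd],ab)+f(ab)V_m .$$
The term $D([ac][bd],ab)$ vanishes by (2) and lemma 3.1(b), since $ab$ meets every ordered product at most twice. Thus $D(b'c,bd)=-f(ab)V_m$.

Next take $(x,y,z)=(c,d,b')$ and $w=bd$. The left side of (5) is
$$T(db',bd,cd)=D([db][db'],cd)+f(cd)D(db',bd).$$
Both terms vanish: the first by (3) for the triple $(d,a,b)$ and lemma 3.1(b), and the second because $db'$ and $bd$ lie in the sphere of this triple.

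On the right side of (5), the third term drops. So does the second, because $cdb'd^{-1}$ is conjugate to $c'b$, where $c'=(da)^{-1}c(da)$ and $(d,a,c',b)$ is planar. For the fourth, put $e'=(ab)^{-1}e(ab)$. Then $cdb'=(ae')^{-1}$ and $(a,b,e',c,d)$ is standard, so $D(cdb',bd)=V(a,b,e',d)=V_l$. Thus $D(b'c,bd)=f(d)V_l$, and (8) follows. $\square$

**5.5. Proposition.** *Suppose that some $V_i\ne0$. Then $\operatorname{char}K\ne2$, all five $V_i$ are non-zero, $Z$ is essential, and $f$ is exceptional on $Z$.*

*Proof.* Say $V_5\neq0$. If $Z$ were inessential, it would lie in a sphere with at most four holes, contrary to lemma 2.2.

Suppose $\operatorname{char}K=2$, so that (7) reads $f(\gamma_{ij})V_i=0$. Given $k\le4$, let $i,j,m$ be the other three indices less than 5. We can order them so that $f(\gamma_{ij})V_m=0$: if one of $V_i,V_j,V_m$ is non-zero, call its index $i$. Then (8) with $l=5$ gives $f(\delta_k)=0$. Now (8) with $m=5$ gives $f(\gamma_{ij})=0$ for $i,j\le 4$, and (7) gives $f(\gamma_{i5})=0$. By (2), $V_5=-2f(\delta_5)=0$, a contradiction.

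So $\operatorname{char}K\ne2$. By (7), $f(\gamma_{i5})V_5=-2V_i$ and $f(\gamma_{i5})V_i=-2V_5$. Hence $V_i=\varepsilon_iV_5$ with $\varepsilon_i=\pm1$. Put $\varepsilon=\varepsilon_1\cdots\varepsilon_5$. Then (7) and (8) give
$$f(\gamma_{ij})=-2\varepsilon_i\varepsilon_j,\qquad f(\delta_k)=2\varepsilon\varepsilon_k .$$
This is the exceptional function with $\eta_k=\varepsilon\varepsilon_k$. $\square$

## §6. The Proof of Theorem 1.2

Call a planar 4-tuple *bad* if $V\ne0$ on it. Bad tuples exist by propositions 3.2 and 4.1 and lemma 5.2. So proposition 5.5 proves part (a) and the last assertion of part (b). From now on $\operatorname{char}K\neq2$.

**6.1. Lemma.** *Use the notation of lemma 5.3.*

*(a) If $B\ne0$, then $f(u)$ and $f(uv)$ are $\pm2$. If also $A=0$, then $f(uv)=\frac12f(u)f(v)$.*

*(b) If $C\neq0$, then $A\ne0$ or $B\neq0$.*

*Proof.* (a) By proposition 5.5, each entry of a bad tuple has value $\pm2$. In particular $f(v)=\pm2$. If $C\ne0$, then $f(uv)=\pm2$. If $C=0$, then (6) gives $(f(uv)^2-4)B=0$, with the same conclusion. If $A\ne0$, then $f(u)=\pm2$. If $A=0$, then (6) gives $f(u)f(uv)=2f(v)$, and the remaining assertions follow.

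(b) Let $e=(uvbcd)^{-1}$. By proposition 5.5, the tuple $(b,c,d,e)$ is bad. Since $(u,b,c,d,e)$ is planar, (a) gives $f(u)\ne0$. Now use the second equation of (6). $\square$

**6.2.** *The genus of $\Sigma$ is zero.* Let $Z$ be the sphere of a bad tuple. We first show that no two boundary components of $Z$ are joined by an arc outside $Z$.

Suppose that two are. Choose a bad tuple $(a,b,c,d)$ in $Z$ with $a$ and $b$ going around them, and draw $\alpha=ac$ and $\beta=bd$ as in §2.4. The lunes of $a$ and $b$ form opposite corners at a crossing $p$. So there is a simple loop $y$ which crosses $\alpha$ and $\beta$ at $p$ and meets them nowhere else. Take $p$ as base point, and orient $\alpha$ and $y$ to cross $\beta$ in the same direction there.

The loops $\alpha y^{-1}$ and $\alpha y^{-2}$ come from $\alpha$ by Dehn twists along $y$, so they are simple. The first meets $y$ once and $\beta$ at most three times. Hence $D([y][\alpha y^{-1}],\beta)=0$ by lemma 3.1(a). The second meets $\beta$ at most four times, with algebraic intersection number $\pm2$. Hence $D(\alpha y^{-2},\beta)=0$ by proposition 3.2. But $[\alpha]=[y][\alpha y^{-1}]-[\alpha y^{-2}]$, so $D(\alpha,\beta)=0$, a contradiction.

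Thus every entry of every bad tuple separates $\Sigma$. If $\Sigma$ had positive genus, so would one component of $\Sigma-Z$. Choose the bad tuple $(a,b,c,d)$ in $Z$ so that $a$ bounds this component. Then $a=uv$, with $(u,v,b,c,d)$ planar and $u,v$ non-separating. Lemma 6.1(b) now gives a bad tuple with a non-separating entry, which is impossible.

**6.3.** *All values of $f$ are $\pm2$.* Call the boundary components of $\Sigma=\Sigma_{0,n}$ *holes*. Each entry of a bad tuple encloses at least one hole. By repeated use of lemma 6.1(b), we can *shrink* any entry to a loop around a single one of the holes it encloses, keeping the tuple bad.

For a planar tuple of loops around four single holes, $V$ depends only on the set of these holes. Indeed, such a tuple is part of a standard tuple of $\Sigma$. A Hurwitz move of the standard tuple either fixes it, changes it by a Hurwitz move, or conjugates one entry by a neighbor as in lemma 5.2. So we may speak of bad sets of four holes.

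By shrinking, we find a bad set $\{x_1,x_2,x_3,x_4\}$. By proposition 5.5, we may replace $x_4$ by the fifth boundary component of the sphere of the tuple. Shrinking this new entry gives a bad set $\{x_1,x_2,x_3,x_5\}$ with $x_5\ne x_4$. Hence, for $i\le3$, every simple loop enclosing exactly $x_5$ and $x_i$ has value $-\frac12f(x_5)f(x_i)$. Apply lemma 6.1(a) with $u=x_5$, $v=x_i$, and $b,c,d$ the other three of $x_1,\dots,x_4$. It shows that $A\neq0$. So any four of $x_1,\dots,x_5$ form a bad set.

Now let $\gamma\in S(\Sigma)$. Three of these five holes, say $b,c,d$, lie on one side of $\gamma$. Let $v$ be a fourth. There is a planar tuple $(u,v,b,c,d)$ with $\gamma=u$ if $v$ is on the same side, and with $\gamma=uv$ otherwise. Lemma 6.1(a) gives $f(\gamma)=\pm2$. This completes the proof of part (b).

**6.4.** *Proof of part (c).* A trace function on $\Sigma_{0,n}$ is determined by its values on the $2^n$ ordered products of one standard tuple. Indeed, after a Hurwitz move, each new ordered product is an old one or is expressed through old ones by (1). Moreover, every simple loop is an ordered product of some standard tuple. Finiteness therefore follows from part (b).

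For existence, let $f_0$ be the exceptional function with all $\eta_i=1$. An essential 4-holed sphere in $\Sigma_{0,5}$ has boundary values $2,2,2,-2$, and its other simple loops have value $-2$. This is the character of
$$a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\-2&1\end{pmatrix},\qquad c=-(ab)^{-1}.$$
To see this, note that $abc=-1$, and that each non-peripheral loop cobounds a 3-holed sphere with $abc$ and one of $a,b,c$. So $f_0$ is a trace function. It is not a character, since it gives the two sides of (2) the values 4 and 36. The other fifteen exceptional functions are products of $f_0$ with homomorphisms $\pi_1\to\{\pm1\}$, so the same holds for them.

For $n>5$, cap off $n-5$ holes and pull back $f_0$. The result is a trace function by lemma 2.2, and it restricts to $f_0$ on an essential 5-holed sphere. $\square$

**6.5.** *Remark.* Let $\Sigma$ be non-compact, and exhaust it by compact essential subsurfaces. If $f$ is a character on all of them, then $g\mapsto F([g])$ is defined on $\pi_1(\Sigma)$, and it is a character by theorem 1.1. Otherwise theorem 1.2 applies to all sufficiently large ones. Hence (a) and (b) hold for $\Sigma$.

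## §7. The Proof of Theorem 1.1

The conditions are necessary by the Cayley–Hamilton theorem. Assume that they hold. They imply $\tau(g^{-1})=\tau(g)$ and $\tau(gh)=\tau(hg)$.

**7.1.** Suppose that $\tau(g)=\pm2$ for all $g$. In characteristic 2, $\tau$ is the character of the trivial representation. Otherwise $\tau(gh)+\tau(gh^{-1})=\pm4\neq0$ forces $\tau(gh)=\tau(gh^{-1})=\frac12\tau(g)\tau(h)$. So $\tau$ is the character of the scalar representation $\tau/2$.

**7.2.** Suppose that $\tau(g_0)=\lambda+\lambda^{-1}$ with $\lambda\ne\lambda^{-1}$. Extend $\tau$ linearly to $K[G]$, and let $M$ be the quotient of $K[G]$ by the ideal $\{x:\tau(xy)=0\text{ for all }y\}$. In $M$ we have $g+g^{-1}=\tau(g)$. So $x\mapsto\bar x=\tau(x)-x$ is an anti-automorphism of $M$.

The element $e=(g_0-\lambda^{-1})/(\lambda-\lambda^{-1})$ is an idempotent with $\tau(e)=1$ and $\bar e=1-e$. If $x\in eMe$, then $\bar x\in\bar eM\bar e$, so $x=e(x+\bar x)=\tau(x)e$. The same holds with $e$ and $\bar e$ exchanged. Thus
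$$M=Ke\oplus eM\bar e\oplus\bar eMe\oplus K\bar e .$$
The function $\tau$ vanishes on the two middle summands, and $\tau(xy)$ pairs them non-degenerately.

If these summands are zero, $M$ is the algebra of diagonal matrices. Otherwise choose $b\in eM\bar e$ and $c\in\bar eMe$ with $\tau(bc)=1$, so that $bc=e$ and $cb=\bar e$. Any $b'\in eM\bar e$ satisfies $b'=b'cb=\tau(b'c)b$, and similarly $\bar eMe=Kc$. So $e,b,c,\bar e$ is a basis of matrix units.

In either case $M$ embeds in the $2\times2$ matrices, with $\tau$ as the trace. The equation $g^2-\tau(g)g+1=0$ shows that each $g\in G$ has determinant 1. $\square$
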